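\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Fair Congested Assignment: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $n$ congestion-averse agents share $m$ posts, a competitive assignment
may not exist. Bogomolnaia and Moulin proved that a fractional one always
does, and that it is a mixture of deterministic assignments which are nearly
fair, nearly efficient and nearly equal in welfare.

We give a short, self-contained proof that uses neither a fixed point theorem
nor the extreme points of a polytope. Approximate top-fairness and approximate
efficiency turn out to be the same pigeonhole statement. This also halves the
error in the efficiency bound, and the new constant is optimal.
\end{abstract}

\section{introduction}

A crowded school or a busy server deters its users much as a high price would.
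Bogomolnaia and Moulin (\cite{BM}) build a fairness test on this analogy. They
call an assignment \textit{competitive} if each agent, taking the congestion
levels as given, is at one of her favourite posts. Indivisibilities can rule
out all such assignments, and the main theorem of \cite{BM} (Theorem 1)
describes how much randomisation restores.

Their proof has three stages. Kakutani's theorem provides a fractional
competitive congestion profile. A study of the extreme points of a polytope of
matrices turns this profile into a lottery over assignments. The fairness and
efficiency of these assignments are then checked one property at a time, with
a case by case count of allocations for top-fairness.

\textit{Our results}. We reprove the theorem, together with the two lemmas
that supply its lottery, by one elementary argument per stage. The competitive
profile comes from raising congestion as far as a smoothed demand allows. The
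lottery is one that minimises the variance of congestion. Top-fairness and
efficiency both follow from the fact that, of two distinct vectors with the
same sum, each exceeds the other somewhere. Beyond compactness in finite
dimension we use no outside result.

The conclusions are also a little stronger. The efficiency error falls from
$2\delta _{i}+\varepsilon $ to $\delta _{i}$, where $\delta _{i}$ bounds agent
$i$'s loss from one more unit of congestion. The top-fairness bound holds for
every prefix of an agent's preferences. And the comparison with competitive
utility no longer needs an expected congestion of at least $1$ at every post.

\subsection{overview of the paper}

Section 2 sets up the model. Section 3 proves that the competitive profile
exists and is essentially unique (Lemma 1), that it can be implemented (Lemma
2), and the main result (Theorem 1). These three statements have the same
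numbers as their counterparts in \cite{BM}.\footnote{Numbering and comparisons
refer to the February 2024 arXiv version. We have not consulted the text of
the journal version.} An example shows that the constants are sharp, and
section 4 concludes. The Appendix gives one short proof of Propositions 1 and
2 of \cite{BM}, which its authors also count among their main results.

\subsection{related literature}

1) The model, the definitions and the theorem are due to \cite{BM}. So is the
uniqueness argument in Lemma 1, which we only condense; Theorem 1 does not
depend on it. Chen, Guo and Wen (\cite{CGW}) decide in polynomial time whether
a deterministic competitive assignment exists. Phan, Tierney and Zhou
(\cite{PTZ}) study a related equilibrium in school choice. We know of no other
proof of the theorem.

2) A competitive profile is an equilibrium of a nonatomic crowding game. For
such games see Schmeidler (\cite{Sch}) on existence, by a fixed point
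argument, and Milchtaich (\cite{Mil}) on uniqueness. The logit smoothing in
our existence proof is standard (e.g. \cite{MP}), and choosing a maximal
subsolution is Perron's classical device. The closest precedent is Galichon,
Kominers and Weber (\cite{GKW}). They obtain equilibria of one-to-one matching
markets by solving a smoothed system with gross substitutes and letting the
smoothing vanish.

3) Lemma 2 also follows from the extension of the Birkhoff--von Neumann
theorem by Budish, Che, Kojima and Milgrom (\cite{BCKM}), which we do not use.
Our proof transposes to lotteries the exchange along alternating paths by
which de Werra (\cite{dW}) balances edge colourings of bipartite graphs. Thus
the tools behind both lemmas are known. Our contribution is their use in this
problem, and the pigeonhole proof of Theorem 1 with its sharper bounds.

\section{the model}

The set $N$ contains $n$ agents and the set $A$ contains $m$ posts. An
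\textit{assignment} is a map $P:N\rightarrow A$. Its \textit{congestion
profile} $s$ is given by $s_{a}=|P^{-1}(a)|$. It belongs to the set $\Delta $
of vectors in $\{0,\ldots ,n\}^{A}$ with sum $n$.

Agent $i$ has a utility $u_{i}(a,z)$ for each \textit{allocation}
$(a,z)\in A\times \{1,\ldots ,n\}$, strictly decreasing in $z$. If $P(i)=a$
her utility at $P$ is $U_{i}(P)=u_{i}(a,s_{a})$. We fix $\delta _{i}>0$ such
that
\begin{equation*}
u_{i}(a,z)-u_{i}(a,z+1)\leq \delta _{i}\text{ for all }a\in A\text{ and }
z=1,\ldots ,n-1.
\end{equation*}
In \cite{BM} $\delta _{i}$ is the largest such difference.

We extend $u_{i}(a,\cdot )$ to $[1,n]$ by linear interpolation, and put
$u_{i}(a,z)=u_{i}(a,1)$ for $0\leq z\leq 1$. So our $u_{i}(a,z)$ is the
$u_{i}(a,z\vee 1)$ of \cite{BM}, where $z\vee 1=\max \{z,1\}$. It is
$\delta _{i}$-Lipschitz and weakly decreasing on $[0,n]$, and strictly
decreasing on $[1,n]$.

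An $n$\textit{-prefix} of $u_{i}$ is a set of $n$ allocations, none of them
worse for $i$ than an allocation outside the set. By strict monotonicity it
has the form $\{(a,z):1\leq z\leq \lambda _{ia}\}$ for a vector
$\lambda _{i}\in \Delta $. An assignment is \textit{top-}$n$\textit{-fair} if
each agent's allocation lies in one of her $n$-prefixes. Note that prefixes
and congestion profiles live in the same set $\Delta $: the proof of Theorem 1
rests on this.

\section{competitive fractional assignments}

A matrix $\Pi =[\pi _{ia}]\in [0,1]^{N\times A}$ is \textit{semi-stochastic}
if each row has sum $1$. Agent $i$'s \textit{demand} at $\sigma \in [0,n]^{A}$
is $D_{i}(\sigma )=\arg \max_{x\in A}u_{i}(x,\sigma _{x})$.\smallskip

\textbf{Definition 1} \textit{The profile $\sigma $ is competitive if there is
a semi-stochastic matrix $\Pi $ such that, for all $i$ and $a$,}
\begin{equation}
\sigma _{a}=\sum_{j\in N}\pi _{ja}\qquad \text{and}\qquad
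\pi _{ia}>0\Longrightarrow a\in D_{i}(\sigma ).  \label{comp}
\end{equation}

\textbf{Lemma 1} \textit{A competitive profile exists. The numbers
$\sigma _{a}\vee 1$, and hence the demands, are the same for all competitive
profiles $\sigma $.}\smallskip

\textbf{Proof} \textit{Existence}. Fix a positive integer $r$. For
$\sigma \in [0,n]^{A}$ define the smoothed individual and total demands
\begin{equation*}
\pi _{ia}^{r}(\sigma )=\frac{e^{ru_{i}(a,\sigma _{a})}}
{\sum_{x\in A}e^{ru_{i}(x,\sigma _{x})}},\qquad
d_{a}(\sigma )=\sum_{i\in N}\pi _{ia}^{r}(\sigma )\leq n.
\end{equation*}
They are continuous, and raising $\sigma _{a}$ does not lower $d_{b}$ for any
$b\neq a$. The set of those $\sigma $ with $\sigma \leq d(\sigma )$ is compact
and contains $0$. Let $\sigma ^{r}$ maximise $\sum_{a}\sigma _{a}$ on this
set. If $\sigma _{a}^{r}<d_{a}(\sigma ^{r})$ for some $a$, we could raise
$\sigma _{a}^{r}$ slightly without leaving the set. Therefore
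$\sigma ^{r}=d(\sigma ^{r})$.

Let $r\rightarrow \infty $ along a subsequence on which the matrices
$[\pi _{ia}^{r}(\sigma ^{r})]$ converge to some semi-stochastic $\Pi $. Their
column sums $\sigma ^{r}$ converge to the column sums $\sigma $ of $\Pi $. If
$u_{i}(a,\sigma _{a})<u_{i}(x,\sigma _{x})$ for some $x$, then
\begin{equation*}
\pi _{ia}^{r}(\sigma ^{r})\leq
e^{r(u_{i}(a,\sigma _{a}^{r})-u_{i}(x,\sigma _{x}^{r}))}\rightarrow 0,
\end{equation*}
so $\pi _{ia}=0$. This proves (\ref{comp}).\smallskip

\noindent \textit{Uniqueness} (after \cite{BM}). Let $(\sigma ,\Pi )$ and
$(\sigma ^{\ast },\Pi ^{\ast })$ satisfy (\ref{comp}), and put
$B=\{a:\sigma _{a}^{\ast }\vee 1>\sigma _{a}\vee 1\}$. If $i$ demands some
$a\in B$ at $\sigma ^{\ast }$, then for every $x\notin B$
\begin{equation*}
u_{i}(x,\sigma _{x})\leq u_{i}(x,\sigma _{x}^{\ast })\leq
u_{i}(a,\sigma _{a}^{\ast })<u_{i}(a,\sigma _{a}),
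\end{equation*}
so $D_{i}(\sigma )\subseteq B$. Hence each row of $\Pi $ puts at least as much
weight on $B$ as the same row of $\Pi ^{\ast }$, and
$\sum_{B}\sigma _{a}\geq \sum_{B}\sigma _{a}^{\ast }$. As
$\sigma _{a}^{\ast }>\sigma _{a}$ throughout $B$, this set is empty. The claim
follows by symmetry. $\blacksquare $\smallskip

\textbf{Definition 2} \textit{A lottery over assignments implements the
competitive profile $\sigma $ if its expected congestion is $\sigma $ and
every $P$ in its support, with congestion profile $s$, satisfies}
\begin{equation}
P(i)\in D_{i}(\sigma )\text{ for all }i\qquad \text{and}\qquad
|s_{a}-\sigma _{a}|<1\text{ for all }a.  \label{impl}
\end{equation}

The last condition says that $s_{a}$ is $\lfloor \sigma _{a}\rfloor $ or
$\lceil \sigma _{a}\rceil $. If $\sigma $ is integer-valued, (\ref{impl})
therefore makes $P$ an exactly competitive assignment.\smallskip

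\textbf{Lemma 2} \textit{Every competitive profile $\sigma $ is implemented by
some lottery.}\smallskip

\textbf{Proof} Take $\Pi $ as in (\ref{comp}). The lotteries sending each $i$
to each $a$ with probability $\pi _{ia}$ form a compact set, non empty because
the agents can draw their posts independently. They all have expected
congestion $\sigma $ and respect the demands. Choose one that minimises the
expectation of $\sum_{x}s_{x}^{2}$.

Suppose its support contains $P$ and $Q$, with congestion profiles $s$ and
$t$, such that $s_{a}\geq t_{a}+2$ at some post $a$. Draw for each agent $i$
an arrow from $P(i)$ to $Q(i)$, so that $s_{x}$ arrows leave post $x$ and
$t_{x}$ arrows enter it. Start at $a$ and follow unused arrows as long as
possible. Since $s_{a}>t_{a}$ the walk stops at a post $b\neq a$. It has
entered $b$ once more than it has left it, so $t_{b}\geq s_{b}+1$.

Let each agent on the walk swap her post in $P$ with her post in $Q$, and call
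the new assignments $P^{\prime },Q^{\prime }$. From $P$ to $P^{\prime }$ one
unit of congestion moves from $a$ to $b$, and from $Q$ to $Q^{\prime }$ one
unit moves from $b$ to $a$. So $\sum_{x}(s_{x}^{2}+t_{x}^{2})$ falls by
\begin{equation*}
2(s_{a}-t_{a}-1)+2(t_{b}-s_{b}-1)>0.
\end{equation*}
Shifting the same small probability from $P$ to $P^{\prime }$ and from $Q$ to
$Q^{\prime }$ preserves $\Pi $, and contradicts minimality.

Thus on the support each $s_{a}$ takes either one value, equal to its mean
$\sigma _{a}$, or two consecutive values with $\sigma _{a}$ strictly between
them. $\blacksquare $\smallskip

\textbf{Theorem 1} \textit{Let $\sigma $ be a competitive profile and put
$U_{i}^{c}=\max_{x}u_{i}(x,\sigma _{x})$. Let $P,P^{\prime }$ satisfy
(\ref{impl}), as do all assignments of any lottery implementing $\sigma $, and
let $s$ be the congestion profile of $P$.}

\noindent $i)$ \textit{Top-fairness: if $P(i)=a$ then
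$s_{a}\leq \lambda _{ia}+1$ for every $n$-prefix $\lambda _{i}$ of $u_{i}$.}

\noindent $ii)$ \textit{Welfare: $|U_{i}(P)-U_{i}^{c}|<\delta _{i}$ and
$|U_{i}(P)-U_{i}(P^{\prime })|<2\delta _{i}$ for all $i$.}

\noindent $iii)$ \textit{Competitiveness:
$U_{i}(P)>u_{i}(x,s_{x}\vee 1)-2\delta _{i}$ for all $i$ and $x$.}

\noindent $iv)$ \textit{Efficiency: no assignment $Q$ has
$U_{i}(Q)\geq U_{i}(P)+\delta _{i}$ for all $i$. If $\sigma _{a}\geq 1$ for
all $a$, then no assignment Pareto dominates $(U_{i}^{c})_{i\in N}$.}\smallskip

\textbf{Proof} \textit{Statements }$ii)$\textit{ and }$iii)$. By (\ref{impl})
and the Lipschitz bound, $u_{i}(x,s_{x})$ differs from $u_{i}(x,\sigma _{x})$
by less than $\delta _{i}$. Moreover $u_{i}(x,\sigma _{x})\leq U_{i}^{c}$,
with equality at $x=P(i)$. The same holds for $P^{\prime }$, and both
statements follow.\smallskip

For the other two, observe that every $t\in \Delta $ has a post $b$ such that
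\begin{equation}
t_{b}\geq 1\qquad \text{and}\qquad u_{i}(b,t_{b})\leq u_{i}(b,\sigma _{b})
\leq U_{i}^{c}\text{ for all }i.  \label{key}
\end{equation}
Indeed $t$ and $\sigma $ both have sum $n$. If $t\neq \sigma $ take $b$ with
$t_{b}>\sigma _{b}$; if $t=\sigma $ take any $b$ with $t_{b}\geq 1$.\smallskip

\noindent \textit{Statement }$i)$. Apply (\ref{key}) to $t=\lambda _{i}$. The
prefix contains an allocation worth at most $U_{i}^{c}$, so it contains all
those worth more. If $s_{a}=1$ there is nothing to prove. Otherwise
$1\leq s_{a}-1<\sigma _{a}$, so $(a,s_{a}-1)$ is worth more than
$u_{i}(a,\sigma _{a})=U_{i}^{c}$. Hence $s_{a}-1\leq \lambda _{ia}$.\smallskip

\noindent \textit{Statement }$iv)$. Apply (\ref{key}) to the congestion
profile $t$ of $Q$. An agent $i$ whom $Q$ sends to $b$ has
$U_{i}(Q)\leq U_{i}^{c}<U_{i}(P)+\delta _{i}$. Now assume $\sigma _{a}\geq 1$
for all $a$. If $t\neq \sigma $ then $t_{b}>\sigma _{b}\geq 1$, so this agent
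gets strictly less than $U_{i}^{c}$. If $t=\sigma $ no agent $j$ gets more
than $U_{j}^{c}$. In neither case does $Q$ dominate $(U_{i}^{c})_{i\in N}$.
$\blacksquare $\smallskip

\textbf{Example 1:} \textit{The constants are sharp}. Fix $0<\eta <1$. There
are two posts, and all agents have the utilities $u(a,z)=1+\eta -z$ and
$u(b,z)=c-z$ for $z\geq 1$. We take $\delta _{i}=1$.

Let first $n=2$ and $c=1$. Both posts are worth $0$ at
$\sigma =(1+\eta ,1-\eta )$, so this profile is competitive. With probability
$\eta $ an implementing lottery puts both agents at $a$. The only $2$-prefix
is $(1,1)$, so the extra unit in $i)$ is needed. Separating the two agents
raises their utilities by $1$ and $1-\eta $. As $\eta $ can be arbitrarily
small, no smaller multiple of $\delta _{i}$ works in $iv)$.

Let next $n=3$ and $c=2-\eta $. Now $\sigma =(1+\eta ,2-\eta )$ is
competitive. Implement it by the profiles $(2,1)$ and $(1,2)$ with
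probabilities $\eta $ and $1-\eta $, permuting the agents uniformly. At
$(2,1)$ the two posts are worth $\eta -1$ and $1-\eta $. So the factor $2$ in
$ii)$ and $iii)$ cannot be lowered.

\section{concluding comments}

\paragraph{what the proof uses}

The three stages draw on separate assumptions. Existence needs only utilities
that are continuous and weakly decreasing in congestion. The rounding argument
does not involve preferences at all. Theorem 1 uses only (\ref{impl}), the
equality $\sum_{a}\sigma _{a}=n$, monotonicity and the Lipschitz bound.

\paragraph{weighted congestion}

Suppose agent $i$ contributes $w_{i}>0$ units of congestion, out of a total
$W$. The existence proof goes through on $[0,W]^{A}$, with
$d_{a}=\sum_{i}w_{i}\pi _{ia}^{r}$ and $u_{i}(a,\cdot )$ constant on
$[0,w_{i}]$. The proof of Lemma 2 does not, because swapping agents of unequal
weights changes the congestion at the intermediate posts of the walk. This
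agrees with subsection 8.3 of \cite{BM}, where existence survives and rounding
is lost.

\section{appendix: the canonical guarantees}

Propositions 1 and 2 of \cite{BM} assert that an exactly top-fair assignment
exists. Each agent $i$ has a weight $w_{i}>0$, with $W=\sum_{i}w_{i}$, and a
non zero vector of caps $\lambda _{i}$ describing her prefix. In the anonymous
model $w_{i}=1$ and $\lambda _{i}\in \Delta $. In the weighted model each cap
is $0$ or lies in $[w_{i},W]$, and
\begin{equation}
\sum_{a:\lambda _{ia}>0}(\lambda _{ia}-w_{i})=W-w_{i}.  \label{caps}
\end{equation}
We keep the greedy rule of \cite{BM} and replace their inductions by a
sum.\smallskip

\textbf{Proposition 1} \textit{In both models there is an assignment such
that, whenever $i$ is at $a$, the total weight at $a$ is at most
$\lambda _{ia}$.}\smallskip

\textbf{Proof} Fill the posts one after the other. At post $a$ examine the
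unassigned agents by decreasing $\lambda _{ia}$, and admit $i$ if the weight
already there plus $w_{i}$ is at most $\lambda _{ia}$. The final weight
$s_{a}$ respects the cap of the last agent admitted, hence the caps of all
those admitted.

If some agent $j$ is never admitted, then $\lambda _{ja}-w_{j}<s_{a}$ for all
$a$, while $\sum_{a}s_{a}\leq W-w_{j}$. In the weighted model this contradicts
(\ref{caps}). In the anonymous model integrality gives
$\lambda _{ja}\leq s_{a}$ for all $a$, and summing gives $n\leq n-1$.
$\blacksquare $

\end{document}
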